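# Leafwise group actions: vanishing of the longitudinal index and of all higher Â-genera, with a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benameur and Heitsch showed that if a compact connected Lie group acts nontrivially along the leaves of a spin foliation, then the leafwise Â-class pairs to zero with closed holonomy invariant currents. We prove that the index of the leafwise Dirac operator is itself zero, integrally, in the K-theory of the foliation C\*-algebra. Under weaker spin hypotheses, we prove that the Â-class pairs to zero with every cohomology class of the classifying space of the holonomy groupoid. In a stable range, such numbers are the only obstructions up to rational foliated cobordism. We also remove the Riemannian hypothesis from the Benameur–Heitsch integrality formula.

## 1. Introduction

Let $V$ be a closed manifold with a smooth foliation. We assume $V$ connected, except in Theorem C. Let $F\subset TV$ be the tangent bundle of the foliation, of rank $p$, and let $\nu=TV/F$, of rank $q$. Let $\mathcal G$ be the holonomy groupoid, which need not be Hausdorff, and let $f:V\to B\mathcal G$ be the classifying map. A smooth action is *leafwise* if it maps each leaf to itself.

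### Known results

Atiyah and Hirzebruch [AH] proved that a closed connected spin manifold with a nontrivial circle action has zero Â-genus. Browder and Hsiang [BrH] extended this to higher Â-genera. For the ordinary Â-genus, Wiemeler [Wie] showed that it suffices for the universal cover to be spin.

For foliations, the higher rigidity theorem of Benameur and Heitsch [BH, §4.1] is as follows. If $F$ is spin of even rank and a compact connected Lie group acts leafwise and nontrivially, preserving the spin structure, then

$$\Big\langle C,\int_F\hat A(F)\Big\rangle=0\quad\text{for every closed holonomy invariant current }C.\tag{1}$$

The case of transverse measures is due to Heitsch and Lazarov [HL], and [HLLS] gives a version for traces on Lie groupoids. Under the same hypotheses, with $V$ oriented, Liu, Ma and Zhang [LMZ1] proved $\hat A(V)=0$; their method allows twisting by Pontryagin classes of $\nu$. They also proved rigidity and vanishing theorems in K-theory for fibre bundles [LMZ2].

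### New results

Formula (1) sees no torsion, and no component of $\hat A(F)$ of degree less than $p$. Our first two theorems remove these limitations.

**Theorem A.** *Suppose that $F$ is spin, of any rank, and that a compact connected Lie group acts leafwise and nontrivially. Then the index of the leafwise Dirac operator is zero in $K_p(C^*_{\max}(\mathcal G))$, and hence in $K_p(C^*(V,F))$.*

For the second theorem we replace the spin hypothesis by either of the following conditions.

- **(S1)** $w_2(F)$ vanishes on the kernel of $f_*:\pi_2(V)\to\pi_2(B\mathcal G)$.
- **(S2)** The universal cover of every leaf is spin, and the monodromy groupoid is Hausdorff.

Since $\nu$ is pulled back from $B\mathcal G$, condition (S1) holds whenever *either* $F$ *or* $TV$ becomes spin on the universal cover of $V$.

**Theorem B.** *Assume (S1) or (S2), and let a compact connected Lie group $H$ act leafwise and nontrivially. Put $\pi=\pi_1(V)/\operatorname{im}\pi_1(H)$, with classifying map $f_\pi:V\to B\pi$.*

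*(a) If $V$ is oriented, then for all $x\in H^*(B\mathcal G;\mathbb C)$ and $x'\in H^*(B\pi;\mathbb C)$,*

$$\big\langle \hat A(F)\,f^*x\,f_\pi^*x',[V]\big\rangle=0 .$$

*(b) If $F$ is oriented, then $\int_F\hat A(F)=0$ in unreduced Haefliger cohomology.*

Part (b) contains (1). Part (a) contains the Â-vanishing theorems of [BrH], [Wie] and [LMZ1]. It also covers all secondary classes, such as the Godbillon–Vey class, and needs no hypothesis on the assembly map. The proof also gives rigidity of the elliptic classes (Proposition 2).

In §6 we give a foliation for which (1) and all Pontryagin numbers vanish but (a) excludes an action. We also show that (a) is false if one only assumes that every leaf is spin.

The next theorem shows that Theorem B is optimal up to rational cobordism. Let $B\Gamma_q^+$ be Haefliger's classifying space for smooth co-oriented codimension $q$ structures. The classifying map $f_\Gamma:V\to B\Gamma_q^+$ factors through $f$.

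**Theorem C.** *Let $q\ge2$ and $p\ge q+8$. For a co-oriented foliation $F$ of a closed oriented manifold $V$, the following are equivalent.*

*(a) $\langle\hat A(F)\,f_\Gamma^*x,[V]\rangle=0$ for all $x\in H^*(B\Gamma^+_q;\mathbb Q)$.*

*(b) A positive multiple of $(V,F)$ is foliated cobordant to some $(V',F')$ with $F'$ spin and with a leafwise circle action that is nontrivial on every component.*

Finally, [BH, §5.4] proves an integrality formula for Riemannian foliations, and the introduction of [BH] says that it is not expected to hold for other foliations. Theorem D in §8 shows that it does.

Theorem A adapts Witten's deformation [Wit] to Hilbert modules, using a pointwise estimate in place of spectral analysis. Theorem B uses the transfer argument of Bott and Taubes [BT] and no index theory. Equivariant spheres are used as in [BT] and [Wie].

## 2. Leafwise circle actions

If a compact connected Lie group acts nontrivially, so does one of its circle subgroups. In §§2–5, $\mathbb T=U(1)$ therefore acts leafwise and nontrivially. We fix an invariant metric. The generator $X$ of the flow $e^{it}$ is tangent to $F$.

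Let $\Sigma$ be a local transversal at $y$. The paths $t\mapsto e^{it}y'$, for $0\le t\le\theta$ and $y'\in\Sigma$, form a continuous family of leafwise paths. So the holonomy of the path starting at $y$ is the germ of $e^{i\theta}:\Sigma\to e^{i\theta}\Sigma$. This has three consequences.

**(i)** Taking $\theta=2\pi$, we see that the holonomy class of this path depends only on $(e^{i\theta},y)$. This defines a smooth groupoid homomorphism
$$\phi:\mathbb T\ltimes V\to\mathcal G .$$

**(ii)** Let $Z$ be a component of $V^{\mathbb T}$. For $y\in Z$ the path is constant, so $\phi(z,y)=1_y$ and $\mathbb T$ acts trivially on $\nu|_Z$ (compare [HL]). Hence
$$F|_Z=F_Z\oplus N,\qquad N=\bigoplus_{m>0}N_m .$$
Here $F_Z=F\cap TZ$, $N$ is the normal bundle of $Z$, and $N_m$ is a complex bundle on which $z$ acts by $z^m$. Since $V$ is connected and the action is nontrivial, $N\neq0$. We list the weights of $N$, with multiplicity, as $m_j\ge1$.

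**(iii)** Let $a>0$ be rational and $g=e^{2\pi ia}$. Let $Y$ be the union of the components of $V^g$ that meet $V^{\mathbb T}$. The eigenvalues of $g$ on $\nu|_Y$ are locally constant, so $g$ acts trivially there by (ii). Thus $TY\to\nu$ is onto, and $Y$ contains a local transversal through each of its points. Therefore

$$\phi(g,y)=1_y\quad(y\in Y),\qquad F|_Y=F_Y\oplus Q,\tag{2}$$

where $F_Y=F\cap TY$ and $Q$ is the normal bundle of $Y$. Note that $Q|_Z=\bigoplus_{ma\notin\mathbb Z}N_m$.

## 3. Proof of Theorem A

After composing the action with $z\mapsto z^2$, we may lift it to the spinor bundle $S$ of $F$. All derivatives in this section are leafwise, and Clifford multiplication satisfies $c(v)^2=-|v|^2$.

### A pointwise estimate

The endomorphism $A=\nabla X$ of $F$ is skew-adjoint. Put $c(A)=\sum_kc(e_k)c(Ae_k)$, where $(e_k)$ is an orthonormal frame of $F$. The Dirac operator $D$ and the Lie derivative on spinors satisfy
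$$Dc(X)+c(X)D=c(A)-2\nabla_X,\qquad \mathcal L_X=\nabla_X-\tfrac14c(A).$$
Set $L=-i\mathcal L_X$ and $D_t=D+it\,c(X)$ for $t\in\mathbb R$. Then $D_t$ is formally self-adjoint and
$$D_t^2=D^2+t^2|X|^2+2tL+\tfrac{it}{2}c(A).$$

Define a leafwise vector field and a connection by
$$W=-A(1-A^2)^{-1/2}X,\qquad \nabla^t=\nabla+|t|\,W^\flat .$$
Then $(\nabla^t)^*\nabla^t=\nabla^*\nabla+t^2|W|^2-|t|\operatorname{div}W$. With $\kappa$ the leafwise scalar curvature, the Lichnerowicz formula $D^2=\nabla^*\nabla+\kappa/4$ gives

$$D_t^2=(\nabla^t)^*\nabla^t+2tL+R_t,\qquad R_t=t^2\rho+|t|\operatorname{div}W+\tfrac{it}{2}c(A)+\tfrac\kappa4 .\tag{3}$$

Here $\rho=|X|^2-|W|^2=\langle(1-A^2)^{-1}X,X\rangle$ is nonnegative and vanishes only on $V^{\mathbb T}$.

At a fixed point, $X=0$ and $A$ is the infinitesimal isotropy representation. So there
$$\operatorname{div}W=\sum_j\frac{2m_j^2}{\sqrt{1+m_j^2}}\ge\sqrt2\sum_jm_j,\qquad \tfrac12\|c(A)\|\le\sum_jm_j .$$
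Since $N\ne0$, the continuous function $b=\operatorname{div}W-\frac12\|c(A)\|$ is positive on $V^{\mathbb T}$. By compactness there is $\delta>0$ such that at every point either $b\ge\delta$ or $\rho\ge\delta$. As $R_t\ge t^2\rho+|t|b+\kappa/4$, there is $t_0>0$ with

$$R_{\pm t_0}\ge1\quad\text{on }V.\tag{4}$$

### The index

Let $s,r$ be the source and range maps of $\mathcal G$. Let $\mathcal E$ be the Hilbert $C^*_{\max}(\mathcal G)$-module completing $\mathcal E^\infty=C_c^\infty(\mathcal G,r^*S)$. Leafwise differential operators act on $\mathcal E^\infty$ along the fibres of $s$.

We use the standard fact that the closure of $D$ is a regular self-adjoint operator with compact resolvent [Va, AnS]. Its Kasparov class, graded when $p$ is even, is the longitudinal index [CS].

The circle acts on $\mathcal G$ by $\gamma\mapsto\phi(z,r(\gamma))\gamma$. This action is isometric on each fibre of $s$, commutes with right translations, and lifts to $r^*S$. It therefore defines a strongly continuous representation of $\mathbb T$ by unitary *module* maps of $\mathcal E$. These commute with $D$ and $c(X)$.

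Consequently $\mathcal E=\bigoplus_{n\in\mathbb Z}\mathcal E_n$, with $L=n$ on $\mathcal E_n$. The projections $P_n$ preserve $\mathcal E^\infty$ and commute with $D$. Since $\sum P_n=1$ strongly, the algebraic sum of the $P_n\mathcal E^\infty$ is a core for $D$.

Let $J$ be $+1$ on $\mathcal E_n$ for $n\ge0$ and $-1$ for $n<0$. Put
$$D'=D+it_0\,c(X)J .$$
This is a bounded self-adjoint perturbation of $D$, odd when $p$ is even, so it has the same index. On $\mathcal E_n$ it equals $D_t$, with $t=\pm t_0$ and $tn\ge0$. For $\zeta\in P_n\mathcal E^\infty$, (3) and (4) give
$$\langle D'\zeta,D'\zeta\rangle=\langle\nabla^t\zeta,\nabla^t\zeta\rangle+2tn\langle\zeta,\zeta\rangle+\langle\zeta,R_t\zeta\rangle\ge\langle\zeta,\zeta\rangle$$
in $C^*_{\max}(\mathcal G)$. The $\mathcal E_n$ are orthogonal, so this inequality holds on the core and hence on the whole domain. Thus $D'$ is invertible and its index is zero. ∎

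## 4. Orienting the fixed sets of finite subgroups

This is the only place where (S1) and (S2) are used.

**Lemma 1.** *Assume (S1) or (S2), and let $a,g,Y,Q$ be as in §2(iii). Then $Q$ has an orientation whose restriction to each component $Z$ of $V^{\mathbb T}$ is $(-1)^{\sum_j\lfloor m_ja\rfloor}$ times the complex orientation.*

An orientation of a zero bundle means a locally constant sign.

*Proof.* **Lifts give orientations** (compare [AB, §8]). For $y\in Y$, the element $g$ acts on $F_y$ by an isometry $g_y$. Its determinant is locally constant and equals $1$ on $V^{\mathbb T}$, so $g_y\in SO(F_y)$.

Split $Q_y$ into planes with orthonormal bases $e_k,e_k'$, which $g_y$ rotates by angles $\beta_k\in(0,2\pi)$. The two lifts of $g_y$ to $\operatorname{Spin}(F_y)\subset \operatorname{Cl}(F_y)$ are
$$\pm\prod_k\big(\cos\tfrac{\beta_k}2+\sin\tfrac{\beta_k}2\,e_ke_k'\big).$$
Under $\operatorname{Cl}(F_y)\cong\Lambda F_y$, the highest-degree part of a lift is a nonzero element of $\Lambda^{\mathrm{top}}Q_y$. So a lift orients $Q_y$.

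At $y\in Z$, lift the isotropy path $e^{it}$, $0\le t\le2\pi a$, starting at $1$. Its endpoint is

$$\prod_j\big(\cos(\pi m_ja)+\sin(\pi m_ja)\,e_je_j'\big),\tag{5}$$

where $e_j,e'_j$ is an oriented orthonormal basis of the $j$-th weight line. This lift gives the orientation in the statement. It therefore suffices to find a continuous lift $\tilde g_y$ on $Y$ that equals (5) on $V^{\mathbb T}$.

**Discs give lifts.** Let $\gamma_y(t)=e^{it}y$, a loop parametrized by $\mathbb R/2\pi a\mathbb Z$. Let $\Delta:D^2\to V$ be a disc with boundary $\gamma_y$. Trivialize $\Delta^*F$ isometrically as $D^2\times F_y$, by the identity at the base point.

The maps $e^{it}_*:F_y\to F_{\gamma_y(t)}$ then form a path in $SO(F_y)$ from $1$ to $g_y$. Let $\tilde g(y,\Delta)$ be the endpoint of its lift. It is independent of the trivialization and continuous in $(y,\Delta)$. For the constant disc at a fixed point it equals (5).

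For two discs, the two paths differ by the clutching loop of $F$ on the sphere $\Delta\cup\Delta'$. Hence

$$\tilde g(y,\Delta')=(-1)^{\langle w_2(F),\,\Delta\cup\Delta'\rangle}\,\tilde g(y,\Delta).\tag{6}$$

**Case (S1).** Use the discs $(\tau,t)\mapsto e^{it}c(\tau)$, where $c$ is a path in $Y$ from a point of $V^{\mathbb T}$ to $y$. They exist for every $y$, can be chosen continuously near any $y$, and include the constant discs at fixed points.

Two such discs form a sphere $\sigma(\tau,t)=e^{it}c(\tau)$, where now both ends of $c$ lie in $V^{\mathbb T}$. By §2(ii) and (2), the formula
$$\eta(\tau,t)=\phi(e^{it},c(\tau))$$
defines a continuous map $S^2\to\mathcal G$. We have $r\eta=\sigma$, while $s\eta$ factors through an interval.

The maps $fr,fs:\mathcal G\to B\mathcal G$ are homotopic through the 1-simplices of $B\mathcal G$. Thus $f\sigma$ is null-homotopic. By (S1) and (6), all these discs give the same lift.

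**Case (S2).** Use discs contained in a leaf. Two of them form a sphere in a leaf, on which $w_2(F)$ vanishes. By (6) they give the same lift.

Let $Y_0\supset V^{\mathbb T}$ be the set of $y\in Y$ for which such a disc exists. It is closed, because it is the set where the continuous maps $y\mapsto[\gamma_y]$ and $y\mapsto1_y$ into the Hausdorff monodromy groupoid agree.

Let $y\in Y_0$. A leafwise disc has no holonomy. By Reeb's lifting argument, a disc bounding $\gamma_y$ therefore extends to a continuous family of leafwise discs based at the nearby points $y'\in Y$. The boundary of the disc at $y'$ and the loop $\gamma_{y'}$ start at the same point and follow the same chain of plaques. Joining them by short leafwise geodesics gives discs bounding $\gamma_{y'}$, continuously in $y'$.

So $Y_0$ is also open. Hence $Y_0=Y$, and the lift is continuous. ∎

## 5. Proof of Theorem B

We use equivariant cohomology with complex coefficients. Write $H^*_{\mathbb T}(\mathrm{pt})=\mathbb C[u]$, where $u$ is the Chern class of the standard character. For each fixed component $Z$, the complex orientation of $N$ gives a Gysin map $i_{Z!}:H^*(Z)[u]\to H_{\mathbb T}^*(V)$.

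Call a $\mathbb C[u]$-linear map $\ell:H^*_{\mathbb T}(V)\to\mathbb C[u]$ *admissible* if each $\ell_Z=\ell\circ i_{Z!}$ maps $H^*(Z)$ into the constants $\mathbb C$. We extend $\ell$ to the completion $\prod_kH_{\mathbb T}^k(V)$, with values in $\mathbb C[[u]]$. The localization theorem gives

$$\ell(\omega)=\sum_Z\ell_Z\big(\omega|_Z/e_{\mathbb T}(N)\big)\quad\text{in }\mathbb C((u)).\tag{7}$$

### Rigidity for admissible maps

Let $\Lambda\subset\mathbb C$ be a nonzero discrete subgroup and $\chi:\Lambda\to\{\pm1\}$ a character. Let $\psi$ be an odd meromorphic function whose poles are simple and lie exactly at $\Lambda$. Assume that its residue at $0$ is $1$ and that
$$\psi(x+\lambda)=\chi(\lambda)\psi(x)\qquad(\lambda\in\Lambda).$$
Let $K$ be the multiplicative Pontryagin class of $x\psi(x)$, and $K_{\mathbb T}$ its equivariant version.

For $\psi(x)=1/(2\sinh(x/2))$ and $\Lambda=2\pi i\mathbb Z$, we get $K=\hat A$. For $\Lambda$ of rank two, we get the classes of the elliptic genera.

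**Proposition 2.** *Assume (S1) or (S2), and let $\ell$ be admissible. Then $\ell(\hat A_{\mathbb T}(F))=0$. If $\Lambda$ has rank two, then $\ell(K_{\mathbb T}(F))$ is independent of $u$.*

*Proof.* Let $x_j$ be the Chern roots of $N$, with weights $m_j$, and put $y_j=x_j+m_ju$. Define
$$\Phi(u)=\sum_Z\ell_Z\Big(K(F_Z)\prod_j\psi(x_j+m_ju)\Big),$$
expanding in the $x_j$. By admissibility, $\Phi$ is a finite linear combination, with constant coefficients, of nonempty products $\prod_j\psi^{(k_j)}(m_ju)$. So it is meromorphic and $2\Lambda$-periodic. By (7), its Laurent series at $0$ is $\ell(K_{\mathbb T}(F))$, so $0$ is not a pole.

We show that $\Phi$ is entire. Any other possible pole has the form $a\lambda$, with $a>0$ rational and $\lambda\in\Lambda$ primitive. Take $g,Y,Q$ as in §2(iii). Split
$$Q=\bigoplus_{0<\alpha\le1/2}Q_\alpha,$$
where $g=-1$ on $Q_{1/2}$, and for $\alpha<1/2$ the bundle $Q_\alpha$ is complex with $g=e^{2\pi i\alpha}$. The splitting is $\mathbb T$-equivariant. The bundle $Q_{1/2}$ has even rank and is orientable by Lemma 1. Fix an orientation of it, the positive one where its rank is zero.

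With $v_{\alpha,k}$ the equivariant roots of $Q_\alpha$, put
$$\Theta=\prod_{\alpha,k}\psi(v_{\alpha,k}+\alpha\lambda).$$
Each factor is a power series, because $\alpha\lambda\notin\Lambda$. For $0<\alpha<1$ we have

$$\psi\big(-v+(1-\alpha)\lambda\big)=-\chi(\lambda)\,\psi(v+\alpha\lambda).\tag{8}$$

In particular $\psi(v+\lambda/2)$ is even or odd. So $\Theta$ is a well-defined equivariant characteristic class on $Y$.

We now orient $Q$. If $\chi(\lambda)=-1$, use the orientation of Lemma 1. If $\chi(\lambda)=1$, use the direct sum of the orientations of the $Q_\alpha$. Let $\epsilon_Z=\pm1$ compare this orientation on $Z$ with the complex orientation of $\bigoplus_{ma\notin\mathbb Z}N_m$.

Write $m_ja=n_j+\alpha_j$ with $n_j\in\mathbb Z$ and $0\le\alpha_j<1$. We claim that

$$\epsilon_Z\,\Theta|_Z=\chi(\lambda)^{\sum_jn_j}\prod_{\alpha_j\ne0}\psi(y_j+\alpha_j\lambda).\tag{9}$$

Over $Z$, the splitting by the $Q_\alpha$ differs from the splitting by weights only in the orientations of some root planes. By (8), reversing a plane multiplies its factor by $-\chi(\lambda)$.

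- If $\chi(\lambda)=-1$, then $\Theta|_Z$ equals the product in (9), and $\epsilon_Z=(-1)^{\sum n_j}$ by Lemma 1.
- If $\chi(\lambda)=1$, then $\Theta|_Z$ equals $\epsilon_Z$ times that product.

This proves (9).

Let $\omega=i_{Y!}\big(K_{\mathbb T}(F_Y)\,\Theta\big)$. We have $e_{\mathbb T}(Q)|_Z=\epsilon_Z\prod_{\alpha_j\neq0}y_j$. The self-intersection formula and (9) give
$$\frac{\omega|_Z}{e_{\mathbb T}(N)}=K(F_Z)\prod_{\alpha_j=0}\psi(y_j)\cdot\epsilon_Z\Theta|_Z=K(F_Z)\prod_j\psi(y_j+m_ja\lambda).$$
By (7), the Laurent series of $\Phi(a\lambda+u)$ at $u=0$ is $\ell(\omega)\in\mathbb C[[u]]$. So $a\lambda$ is not a pole, and $\Phi$ is entire.

If $\Lambda$ has rank two, $\Phi$ is therefore constant. In the Â case, $\psi$ and each of its derivatives tend to zero uniformly as $|\operatorname{Re}x|\to\infty$. Hence $\Phi$ is bounded and tends to zero in those directions, so $\Phi=0$. ∎

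### Proof of B(a)

The homomorphism $\phi$ extends $f$ to the Borel construction $V_{\mathbb T}=B(\mathbb T\ltimes V)$. It maps $\mathbb T\ltimes Z$ to units. So on $Z\times B\mathbb T$ the extension factors, up to homotopy, through $Z$.

Since $\pi_1(V_{\mathbb T})=\pi_1(V)/\operatorname{im}\pi_1(\mathbb T)$, the map $f_\pi$ also extends to $V_{\mathbb T}$. This extension has the same factorization property, because $B\mathbb T$ is simply connected.

Thus $f^*x\,f_\pi^*x'$ has an equivariant extension $w$ whose restriction to each $Z$ lies in $H^*(Z)$. The map $\ell(\omega)=\int_V\omega\,w$ is admissible, since $\ell_Z(\beta)=\int_Z\beta\,w|_Z$. The constant term of $\ell(\hat A_{\mathbb T}(F))=0$ is the assertion. ∎

### Proof of B(b)

Unreduced Haefliger forms are compactly supported forms on a complete transversal, modulo the span of the differences between a form and its holonomy translates. No closure is taken. The map $\int_F$ is a chain map to this complex, and it kills every form whose contraction with $\Lambda^pF$ is zero [Ha].

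Let $C$ be any linear functional on Haefliger forms that vanishes on exact forms. In the Cartan model, put $\ell(\omega)=C(\int_F\omega)$. Since $X$ is tangent to $F$, we have $\int_F\circ\,\iota_X=0$. So $\ell$ is defined on equivariant cohomology.

To check admissibility, use the leafwise exponential map on $N\subset F|_Z$. It gives an invariant tubular neighbourhood $\mathrm{pr}:U\to Z$ whose fibres lie in leaves. For a closed form $\beta$ on $Z$, the class $i_{Z!}[\beta]$ is represented by
$$\mathrm{pr}^*\beta\wedge\sum_ku^k\tau_k,$$
where $\sum u^k\tau_k$ is an equivariant Thom form and $\deg\tau_k=\operatorname{rk}_{\mathbb R}N-2k$.

For $k>0$, the form $\mathrm{pr}^*\beta\wedge\tau_k$ has zero contraction with $\Lambda^{\mathrm{top}}\ker d\,\mathrm{pr}$. Since $\ker d\,\mathrm{pr}\subset F$, it has zero contraction with $\Lambda^pF$. So $\ell$ is admissible.

Proposition 2 gives $C(\int_F\hat A(F))=0$ for every such $C$. Hence $\int_F\hat A(F)$ is exact. ∎

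## 6. Two examples

**Example 1: Theorem B is strictly stronger than (1).** Let $F_0$ be a codimension one foliation of $S^3$ with nonzero Godbillon–Vey number $gv(F_0)$ [T1]. Let $M$ be a K3 surface, and put
$$V=M\times S^3,\qquad F=TM\oplus F_0 .$$
Then $F$ is spin of rank $6$, and $\hat A(F)$ lives in degrees $0$ and $4$. So $\int_F\hat A(F)=0$, and (1) gives no obstruction.

All Pontryagin numbers vanish, since $\dim V=7$. The manifold $V$ itself has an effective $SO(4)$-action. However,
$$\langle\hat A(F)\,GV(F),[V]\rangle=2\,gv(F_0)\neq0 .$$
So $F$ admits no nontrivial leafwise circle action. The same holds for every foliation of a connected manifold that is cobordant to $F$ and satisfies (S1) or (S2).

**Example 2: spin leaves are not enough.** On $\mathbb{CP}^2$, with coordinates $[z_0:z_1:z_2]$, put $h_j=|z_j|^2/|z|^2-\frac13$ for $j=1,2$. At each point, the differentials of those $h_j$ that vanish there are independent. So
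$$\mathbb{CP}^2\times\mathbb R^2\to\mathbb R^2,\qquad (z,t)\mapsto\big(e^{t_1}h_1(z),\,e^{t_2}h_2(z)\big)$$
is a submersion. Its fibres descend to a real-analytic foliation $F$ of $V=\mathbb{CP}^2\times\mathbb R^2/\mathbb Z^2$, defined by the forms $dh_j+h_j\,dt_j$. The normal bundle is trivial, and the diagonal torus of $U(3)$ acts leafwise.

The signs of $h_1$ and $h_2$ are constant on each leaf. If $h_j\ge0$ then $z_j\neq0$, and if both are negative then $z_0\ne0$. So each leaf projects into an affine chart of $\mathbb{CP}^2$. It is therefore stably parallelizable, and in particular spin.

A leafwise loop of class $(n_1,n_2)\in\pi_1(V)=\mathbb Z^2$ has linear holonomy $\operatorname{diag}(e^{n_1},e^{n_2})^{\pm1}$. Hence loops with trivial holonomy lift to loops in the $\mathbb Z^2$-covering. So $\mathcal G$ acts on this covering, which is therefore pulled back from $B\mathcal G$. Thus $[dt_1\wedge dt_2]=f^*x$ for some $x$, and
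$$\langle\hat A(F)\,f^*x,[V]\rangle=\hat A(\mathbb{CP}^2)=-\tfrac18\ne0 .$$
So the Hausdorff condition in (S2) cannot be dropped.

## 7. Proof of Theorem C

A foliated cobordism is a compact oriented manifold with a co-oriented codimension $q$ foliation transverse to its boundary. The numbers in (a) are additive cobordism invariants. So (b) implies (a), by Theorem B applied to each component.

For the converse we use two published theorems.

- **Thurston [T2].** Let a compact manifold $W$ carry a smooth Haefliger structure of codimension $q\ge2$, with normal bundle $\nu$, and an isomorphism $TW\cong\xi\oplus\nu$. Suppose that near $\partial W$ these data come from a foliation transverse to $\partial W$. Then they are homotopic, relative to a neighbourhood of $\partial W$, to the data of a foliation.
- **Stolz and Kreck–Stolz [St, KS].** The kernel of $\alpha:\Omega_*^{\mathrm{Spin}}\to KO_*$ consists of the classes of $\mathbb{HP}^2$-bundles with structure group $PSp(3)$ over spin manifolds.

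We also need a standard destabilization argument.

**Lemma 3.** *Let $W$ be a compact oriented manifold of dimension $d\ge4$, and $\eta$ an oriented bundle of rank $d$ on $W$. Suppose given a stable oriented isomorphism $TW\cong\eta$ that comes from an actual isomorphism over $\partial W$. After interior connected sums with copies of $S^1\times S^{d-1}$ and $S^2\times S^{d-2}$, with $\eta$ pulled back by the collapse map, the boundary isomorphism extends to an actual isomorphism.*

*Proof.* We may assume $W$ connected. The space $SO/SO(d)$ is $(d-1)$-connected, and its $\pi_d$ is $\mathbb Z$ for even $d$ and $\mathbb Z/2$ for odd $d$. There is a single obstruction $o(W)$, which lies in this group. For the standard stable framing, $o(S^d)$ is a generator.

For a closed connected stably framed manifold $P$,
$$o(W\#P)=o(W)+o(P)-o(S^d).$$
Indeed, the correction term is local to the neck and is found by taking $P=S^d$.

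A parallelization gives $o(S^1\times S^{d-1})=0$. For even $d$, $o(P)$ is half the Euler characteristic times $o(S^d)$, so $o(S^2\times S^{d-2})=2\,o(S^d)$. Thus in either parity we can change $o(W)$ by $\pm o(S^d)$ until it is zero. ∎

Assume (a). Put $n=p+q$ and $B=B\Gamma_q^+$, and write $\Omega_*$ for oriented bordism tensored with $\mathbb Q$.

**Step 1: the bordism class of $V$.** Let $T$ be a maximal torus of $Sp(3)$. Forming associated $\mathbb{HP}^2$-bundles defines
$$\Psi:\Omega_{*-8}(B\times BT)\to\Omega_*(B).$$
Spin and oriented bordism agree rationally, and $BT\to BPSp(3)$ is onto in rational homology. So when $B$ is replaced by a point, the image of $\Psi$ is $\ker\hat A$, by Stolz and Kreck–Stolz.

Represent rational homology classes by stably framed manifolds. Then $\Omega_*(B)=\Omega_*\otimes H_*(B;\mathbb Q)$, and the map sending $[M\to B]$ to the image of $\hat A(TM)\cap[M]$ is $\hat A\otimes\mathrm{id}$.

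Since $\hat A(TV)=\hat A(F)\hat A(\nu)$ and $\nu$ comes from $B$, condition (a) says that $[V]\in\ker\hat A\otimes H_*(B;\mathbb Q)$. Hence $[V]=\Psi(b)$ for some $b\in\Omega_{n-8}(B\times BT)$.

**Step 2: foliating the base.** Put $k=p-8$ and $d=k+q$, so that $4\le d\le2k$. Consider closed $d$-manifolds
$$M\to B\mathrm{Spin}(k)\times B\times BT$$
with a stable isomorphism $TM\cong\xi\oplus\nu$, where $\xi$ is the rank $k$ bundle. By the Pontryagin–Thom and rational Hurewicz theorems, their rational bordism group is $H_d(B\mathrm{Spin}(k)\times B\times BT;\mathbb Q)$.

Likewise $\Omega_d(B\times BT)=H_d(BSO\times B\times BT;\mathbb Q)$, where the map to $BSO$ classifies $TM-\nu$. The map $B\mathrm{Spin}(k)\to BSO$ is onto in rational homology in degrees at most $2k$. So some such $M$ represents a positive multiple of $b$.

By Lemma 3, we may assume that $TM\cong\xi\oplus\nu$ is an actual isomorphism. The connected sums do not change the class in $\Omega_d(B\times BT)$. Thurston's theorem gives a foliation $F_M\cong\xi$ of $M$ with the prescribed classifying map to $B$.

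**Step 3: the action.** Let $V'\to M$ be the associated $\mathbb{HP}^2$-bundle, and let $F'$ be the pullback of the foliation $F_M$. The $Sp(3)$-action lifts to the spin structure of $\mathbb{HP}^2$. So the vertical tangent bundle is spin, and hence so is $F'$.

Because $T$ is abelian, it acts fibrewise on $V'$. Any circle in $T$ acts leafwise, and nontrivially on every fibre. By construction, $[V']=m[V]$ in $\Omega_n(B)$ for some integer $m>0$.

**Step 4: foliating the cobordism.** The rational cohomology of $BSO(p+1)$ is generated by Pontryagin classes and the Euler class. The Euler class vanishes on $\mathbb R\oplus F$ and on $\mathbb R\oplus F'$. So, using these bundles, $mV$ and $V'$ define the same class in $H_n(BSO(p+1)\times B;\mathbb Q)$.

After passing to a further common multiple, they therefore cobound a manifold $W\to BSO(p+1)\times B$ with a stable isomorphism $TW\cong\xi'\oplus\nu$, where $\xi'$ has rank $p+1$. On collars of the boundary we may take these data to be those of the product foliations. Lemma 3 and Thurston's theorem turn $W$ into a foliated cobordism. ∎

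## 8. Integrality without the Riemannian hypothesis

Let $H$ be a compact Lie group topologically generated by $h$, acting on $V$ and preserving $F$. Assume that $V^h$ is transverse to $F$. Let $N^h$ be its normal bundle, let $F^h=F\cap TV^h$, and let $i:F^h\to F$ be the inclusion.

**Theorem D.** *Suppose that $q$ is even, that $\nu$ has an $H$-equivariant spin structure, and that $E$ is an $H$-equivariant complex vector bundle. Suppose that $h$ acts trivially on both over $V^h$. Then for every $\sigma\in K_H(F)$,*
$$\int\frac{\operatorname{ch}(i^*\sigma(h))}{\operatorname{ch}(\lambda_{-1}(N^h\otimes\mathbb C)(h))}\,\operatorname{Td}(F^h\otimes\mathbb C)\,\hat A(\nu)\,\operatorname{ch}(E)\ \in\ R(H)(h).$$

The integral is over the total space of $F^h\to V^h$, with the usual Atiyah–Singer signs. The set $R(H)(h)$ consists of the values at $h$ of virtual characters.

The hypotheses hold whenever $H$ acts on the spin structure and on $E$ through holonomy, as in [BH]. Indeed, $h$ fixes a local transversal through each point of $V^h$, so its holonomy there is trivial. The foliation need not be Riemannian. The proof carries out in general the product construction that is sketched at the end of [BH] for strict transversals.

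*Proof.* Choose an invariant splitting $TV=F\oplus\nu$, and let $\tau\in K_H(\nu)$ be the spin Thom class. Apply the Lefschetz formula of [AS, §3] to $\sigma\cdot\tau\cdot[E]\in K_H(TV)$.

We have $TV^h=F^h\oplus\nu|_{V^h}$ and $\operatorname{Td}(\nu\otimes\mathbb C)=\hat A(\nu)^2$. Over $V^h$, the element $h$ acts trivially on $\tau$ and $E$. The integral of $\operatorname{ch}\tau$ over the fibres of $\nu$ is $\pm\hat A(\nu)^{-1}$, with a sign depending only on $q$. So the displayed number equals $\pm\operatorname{ind}_H(\sigma\cdot\tau\cdot[E])(h)$, which lies in $R(H)(h)$. ∎
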